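\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\dTV}{\mathrm{d}_{TV}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title[Decay of correlations of Sine$_\beta$ by frequency splitting]{Decay of Correlations of the Sine$_\beta$ Process\\ by Frequency Splitting}
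\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dumaz and Malvy that the averaged truncated correlation functions of Sine$_\beta$ decay polynomially, for every $\beta>0$ and every order. We expand the noise of the Brownian carousel in Fourier modes. Up to a small error, the points far to the left are determined by the negative frequencies and the points far to the right by the positive ones, and these two families of modes are exactly independent.

Besides the carousel, the proof uses only It\^o calculus and Parseval's identity. It gives a decay exponent of order $1/(1+\beta)$, which stays bounded away from zero as $\beta\to0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The log-gas and its bulk limit}

For $\beta>0$, the Gaussian $\beta$-ensemble is the probability measure on $\R^n$ with density proportional to
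\[
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\,\prod_{i=1}^n e^{-\beta\lambda_i^2/4}.
\]
It is both the eigenvalue law of a tridiagonal random matrix \cite{DE} and the equilibrium state of $n$ charges with logarithmic repulsion. Its microscopic limit in the bulk is the Sine$_\beta$ point process, which is stationary with intensity $1/(2\pi)$.

\subsubsection*{The stochastic description}
Valk\'o and Vir\'ag \cite{VV} constructed this limit from the Brownian carousel, a family of diffusions driven by a single complex Brownian motion. Killip and Stoiciu \cite{KS} gave a related construction from the circular ensembles. We work with the carousel throughout.

\subsubsection*{The variational and Gibbsian descriptions}
Sine$_\beta$ is the only stationary minimizer of the free energy of Lebl\'e and Serfaty \cite{LS,EHL}. It solves the canonical DLR equations \cite{DHLM}, and Assiotis \cite{A-DLR} proved uniqueness among stationary solutions of finite energy. Decay of correlations plays a role in this theory: one of the routes to tail triviality given by Assiotis and Suzuki \cite{AS} goes through the estimates of Dumaz and Malvy \cite{DM}. Those estimates are the subject of this paper.

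\subsection{Main results}

Let $N(I)$ be the number of points of Sine$_\beta$ in $I$. The correlation functions $\rho^{(k)}$, whose existence is proved in \cite{QV}, satisfy
\[
\int_{I_1\times\cdots\times I_k}\rho^{(k)}(\mathbf x)\,\dd\mathbf x=\E\Big[\prod_{i=1}^kN(I_i)\Big]
\]
for pairwise disjoint bounded intervals $I_1,\dots,I_k$. In the whole paper we fix $\beta,\lambda_0>0$ and set
\[
\gamma:=\frac1{6+2\beta}.
\]
The letter $C$ denotes a constant that depends only on $\beta$ and $\lambda_0$ and may change from line to line.

\subsubsection*{Two-point correlation function}
Write $\rho^{(2)}_T(x):=\rho^{(2)}(0,x)-1/(4\pi^2)$.

\begin{Th}[Two points]\label{th:two}
For all $0\le\lambda\le\lambda_0$ and $r\ge1$,
\[
\Big|\int_0^\lambda\rho^{(2)}_T(x+r)\,\dd x\Big|\le C\,r^{-\gamma/4}.
\]
\end{Th}

For two points, much more is known. Forrester and Haldane predicted that $\rho^{(2)}_T(r)$ has order $r^{-\min(2,4/\beta)}$, see \cite{Forrester,Haldane}. Qu and Valk\'o \cite{QV} proved pointwise polynomial bounds, and Assiotis \cite{A-BKT} then established the predicted leading term for all $\beta$. These works use a representation specific to the pair correlation. Formulas for higher orders appear in \cite{AN,LQVV}, but to our knowledge the only proof of long-range decay for all orders and all $\beta$ is that of \cite{DM}.

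\subsubsection*{General $k$-point correlation function}
The main theorem compares the joint correlation function of two distant clusters with the product of their separate correlation functions.

\begin{Th}[Two clusters]\label{th:main}
Let $1\le k_0<k$. Let $I_1,\dots,I_{k_0}\subset(-\infty,0]$ be pairwise disjoint intervals, and likewise $I_{k_0+1},\dots,I_k\subset[0,\infty)$, all of length at most $\lambda_0$. Set $\cI_1:=\prod_{i\le k_0}I_i$ and $\cI_2:=\prod_{i>k_0}I_i$, and let $L$ be the diameter of $I_1\cup\dots\cup I_k$. Then for all $r\ge0$,
\begin{equation}\label{eq:main}
\Big|\int_{\cI_1}\int_{\cI_2}\big[\rho^{(k)}(\mathbf x,\mathbf y+r)-\rho^{(k_0)}(\mathbf x)\rho^{(k-k_0)}(\mathbf y+r)\big]\,\dd\mathbf y\,\dd\mathbf x\Big|\le K(k,L)\,(1+r)^{-\gamma/2},
\end{equation}
where $K(k,L):=\min\big(C\sqrt k\,e^{CL},\;C^kk^{k/2}\big)$.
\end{Th}

The fully truncated correlation functions are
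\begin{equation}\label{eq:rhoT}
\rho^{(k)}_T(\mathbf x):=\sum_{\Pi}(-1)^{|\Pi|-1}(|\Pi|-1)!\prod_{J\in\Pi}\rho^{(|J|)}\big((x_i)_{i\in J}\big),
\end{equation}
where $\Pi$ runs over the partitions of $\{1,\dots,k\}$ and $|\Pi|$ is the number of blocks.

\begin{Th}[Truncated correlations]\label{th:trunc}
Let $k\ge2$ and let $I_1,\dots,I_k$ be pairwise disjoint intervals of length at most $\lambda_0$. Let $d$ be the maximum of $\mathrm{dist}(\bigcup_{i\in S_1}I_i,\bigcup_{i\in S_2}I_i)$ over the partitions of $\{1,\dots,k\}$ into two non-empty sets $S_1,S_2$. Then
\[
\Big|\int_{I_1\times\cdots\times I_k}\rho^{(k)}_T(\mathbf x)\,\dd\mathbf x\Big|\le C^k\,k!\,k^{k/2}\,(1+d)^{-\gamma/2}.
\]
\end{Th}

\begin{Rem}
Theorems 1.1--1.3 of \cite{DM} are these three statements with the exponent $c\beta/(1+\beta^2)$, for an absolute constant $c>0$, and with $k^3$ in place of $\sqrt k$. Since
\[
\frac\gamma4=\frac1{24+8\beta}\ge\frac1{20}\cdot\frac{\beta}{1+\beta^2},
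\]
we recover all three with $c=1/20$. Our exponents are not optimal, but their ratio to the two-point exponent $\min(2,4/\beta)$ is bounded below uniformly in $\beta$.
\end{Rem}

\subsubsection*{Relation to earlier proofs}
We keep the outline of Dumaz and Malvy: stop the carousel at a time of order $\ln r$, replace it by an Euler scheme, and round to the nearest integer. They then compare the increments of the Brownian motions driving the two clusters with independent ones. This takes a Hellinger distance computation and, for $k>2$, a spectral regularization of nearly singular covariance matrices.

Here that comparison is not needed. We build the schemes for the two half-lines from disjoint sets of Fourier coefficients of the noise, so they are independent by construction. The only estimate left concerns one diffusion at a time, and involves neither $k$ nor $L$. We also replace the Girsanov and excursion analysis of large times in \cite{DM} by a variation of constants formula.

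Several ingredients have precedents. Decorrelation of phases through their fast relative rotation appears in Killip \cite{Killip}, and Chhaibi, Madaule and Najnudel \cite{CMN} freeze Pr\"ufer phases on blocks to gain independence. We bound the Euler error in $L^1$ by smoothing the absolute value, a device of Yamada and Watanabe \cite{YW} applied to Euler schemes in \cite{GR}. Our overcrowding bound is a crude version of the recursion of Holcomb and Valk\'o \cite{HV}. All these steps are proved below.

\section{Strategy of proof and proof of the theorems}

\subsection{The stochastic sine equations}

Let $W$ be a complex Brownian motion whose real and imaginary parts are independent and standard. Put
\[
f(t):=\tfrac\beta4e^{-\beta t/4},\qquad F(t):=\int_0^tf(s)\,\dd s=1-e^{-\beta t/4},
\]
and for $x\in\R$ let $\alpha_x$ solve
\begin{equation}\label{eq:sse}
\dd\alpha_x=xf\,\dd t+\Re\big((e^{-i\alpha_x}-1)\,\dd W\big),\qquad\alpha_x(0)=0.
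\end{equation}
We use the following facts from \cite[Sections 2.1--2.2, in particular Proposition 9]{VV}.
\begin{enumerate}
\item Each $\alpha_x(t)$ converges almost surely to a limit $\alpha_x(\infty)\in2\pi\Z$. The process Sine$_\beta$ is stationary with intensity $1/(2\pi)$, and it can be realized so that for each $x<y$, almost surely,
\[
2\pi N((x,y])=\alpha_y(\infty)-\alpha_x(\infty).
\]
\item The process $\alpha_y-\alpha_x$ has the law of $\alpha_{y-x}$.
\item For $\lambda\ge0$, the process $\alpha_\lambda$ is non-negative, and for a standard real Brownian motion $B$,
\begin{equation}\label{eq:sse1}
\dd\alpha_\lambda=\lambda f\,\dd t+2\sin(\alpha_\lambda/2)\,\dd B.
\end{equation}
\end{enumerate}
A given location is almost surely unoccupied, so it does not matter whether intervals contain their endpoints.

We first remove from \eqref{eq:sse} the drift and the term common to all $x$. Define
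\[
\phi_x:=\alpha_x-xF+\Re W,\qquad Z(t):=\int_0^te^{i\Re W(s)}\,\dd W(s).
\]
By L\'evy's characterization, $Z$ is a Brownian motion with the law of $W$, in the same filtration. Since $\dd\phi_x=\Re(e^{-i\alpha_x}\dd W)$, we have
\begin{equation}\label{eq:phi}
\dd\phi_x=\Re\big(e^{-i\phi_x}\,e^{-ixF}\,\dd Z\big),\qquad\phi_x(0)=0,
\end{equation}
and
\begin{equation}\label{eq:diff}
\alpha_y-\alpha_x=(y-x)F+\phi_y-\phi_x.
\end{equation}
In \eqref{eq:phi}, the position $x$ enters only through the deterministic factor $e^{-ixF}$, and $\phi_x$ is a standard Brownian motion however large $x$ is. Thus $\phi_x$ depends mostly on the frequencies of $\dd Z$ close to $x$, measured in the time scale $F$. This observation is the basis of the proof.

\subsection{Main steps of the proof}

We need three lemmas, proved in Sections \ref{sec:large}, \ref{sec:split} and \ref{sec:over}. The first allows us to stop the carousel at a finite time.

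\begin{Lemma}[Large times]\label{lem:large}
Let $\kappa:=\beta/(4+8\beta)$. For all $0\le\lambda\le\lambda_0$ and $T\ge0$,
\[
\E\big[|\alpha_\lambda(\infty)-\alpha_\lambda(T)|^2\big]\le Ce^{-\kappa T}.
\]
\end{Lemma}

The second is the source of independence.

\begin{Lemma}[Frequency splitting]\label{lem:split}
For every $T>0$ and every integer $n\ge1$, there are two independent $\sigma$-fields $\cG_-$ and $\cG_+$ with the following property. For each $x$ with $|x|\ge n^2/f(T)$, there is a random variable $\psi_x$, measurable with respect to $\cG_-$ if $x<0$ and to $\cG_+$ if $x>0$, such that
\[
\E\big|\phi_x(T)-\psi_x\big|\le\frac{3(1+T)^2}{\sqrt n}.
\]
\end{Lemma}

The third gives the form of the prefactor $K(k,L)$.

\begin{Lemma}[Moments]\label{lem:moments}
For all integers $k\ge1$ and all $L\ge0$,
\[
\E\big[N([0,\lambda_0])^{2k}\big]\le(Ck)^k,\qquad\E\big[e^{4N([0,L])}\big]\le Ce^{CL}.
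\]
\end{Lemma}

\subsection{Proof of Theorems \ref{th:two} and \ref{th:main}}

In the setting of Theorem \ref{th:main}, let
\[
\bN_1:=\big(N(I_i)\big)_{i\le k_0},\qquad\bN_2:=\big(N(I_i+r)\big)_{i>k_0}.
\]
Let $\mu$ be the law of $(\bN_1,\bN_2)$, and let $\nu$ be the product of the laws of $\bN_1$ and $\bN_2$. We write $\dTV(\mu,\nu):=\sup_A|\mu(A)-\nu(A)|$.

\begin{Prop}[Decoupling]\label{prop:tv}
For all $r\ge0$, we have $\dTV(\mu,\nu)\le Ck\,(1+r)^{-\gamma}$.
\end{Prop}

\begin{proof}
Since $\dTV\le1$, we may assume that $r$ exceeds a constant depending on $\beta$. By stationarity, we may shift all the intervals by $-r/2$, so that the first cluster lies in $(-\infty,-r/2]$ and the second in $[r/2,\infty)$.

Define $T$ by $e^{-\kappa T}=r^{-\gamma}$. Then $e^{-\beta T/4}=r^{-(1+2\beta)\gamma}=r^{5\gamma-1}$. Apply Lemma \ref{lem:split} with
\[
n:=\big\lfloor(rf(T)/2)^{1/2}\big\rfloor=\big\lfloor(\beta r^{5\gamma}/8)^{1/2}\big\rfloor\ge1.
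\]
For every $|x|\ge r/2$, it gives
\begin{equation}\label{eq:psi}
\E|\phi_x(T)-\psi_x|\le C(1+\ln r)^2r^{-5\gamma/4}\le Cr^{-\gamma}.
\end{equation}

Let $I$ be one of the $k$ intervals, with endpoints $x\le y$. Let $\hat N(I)$ be the integer nearest to $\big((y-x)F(T)+\psi_y-\psi_x\big)/(2\pi)$, with ties rounded down. By \eqref{eq:diff}, and because $3<\pi$, we have $\hat N(I)=N(I)$ as soon as each of
\[
|(\alpha_y-\alpha_x)(\infty)-(\alpha_y-\alpha_x)(T)|,\qquad|\phi_x(T)-\psi_x|,\qquad|\phi_y(T)-\psi_y|
\]
is at most $1$. Apply Markov's inequality, using fact (2) and Lemma \ref{lem:large} for the first quantity and \eqref{eq:psi} for the other two. This gives $\P(\hat N(I)\ne N(I))\le Cr^{-\gamma}$.

The resulting vectors $\hat\bN_1$ and $\hat\bN_2$ are measurable with respect to $\cG_-$ and $\cG_+$ respectively, so their joint law $\hat\mu$ is a product measure. Hence both $\dTV(\mu,\hat\mu)$ and $\dTV(\hat\mu,\nu)$ are at most
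\[
\P(\hat\bN_1\ne\bN_1)+\P(\hat\bN_2\ne\bN_2)\le Ckr^{-\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $P(z):=z_1\cdots z_k$. The left-hand side of \eqref{eq:main} equals $|\int P\,\dd(\mu-\nu)|$. By the Cauchy--Schwarz inequality for the measure $|\mu-\nu|\le\mu+\nu$, it is at most
\begin{equation}\label{eq:cs}
\big(2\,\dTV(\mu,\nu)\big)^{1/2}\Big(\int P^2\,\dd\mu+\int P^2\,\dd\nu\Big)^{1/2}.
\end{equation}
We bound the two integrals in two ways, each valid for both $\mu$ and $\nu$.

First, by H\"older's inequality and stationarity, each is at most $\E[N([0,\lambda_0])^{2k}]\le(Ck)^k$.

Second, $P(z)^2\le\exp(2\sum_{i\le k_0}z_i)\exp(2\sum_{i>k_0}z_i)$. Each cluster consists of disjoint subintervals of an interval of length $L$. So, by Cauchy--Schwarz, each integral is at most $\E[e^{4N([0,L])}]\le Ce^{CL}$.

Inserting these bounds and Proposition \ref{prop:tv} into \eqref{eq:cs} gives the two terms in $K(k,L)$.
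\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
Theorem \ref{th:main} with $k=2$ controls a double integral. We pass to a single integral using the positivity of $\rho^{(2)}$. Let $\eps:=r^{-\gamma/4}\le1$, and set $J_+:=[r-\eps,r+\lambda]$ and $J_-:=[r,r+\lambda-\eps]$, the latter being empty if $\lambda<\eps$. For $0\le y\le\eps$ we have $J_-+y\subset[r,r+\lambda]\subset J_++y$. By stationarity,
\[
\E\big[N([-\eps,0])N(J_-)\big]\le\eps\int_r^{r+\lambda}\rho^{(2)}(0,x)\,\dd x\le\E\big[N([-\eps,0])N(J_+)\big].
\]
By Theorem \ref{th:main}, with $\lambda_0+1$ in place of $\lambda_0$, the outer terms are within $Cr^{-\gamma/2}$ of $\eps|J_\mp|/(4\pi^2)$. The lengths $|J_\pm|$ differ from $\lambda$ by at most $\eps$. Dividing by $\eps$, we obtain the bound $\eps+Cr^{-\gamma/2}/\eps\le Cr^{-\gamma/4}$.
\end{proof}

\subsection{Truncated correlation functions and proof of Theorem \ref{th:trunc}}

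Any partition into two non-empty sets separates some pair of neighbouring intervals. Hence $d$ is the length of the largest gap between neighbours. Let $S_1$ and $S_2$ index the intervals to the left and to the right of this gap. For $J\subset\{1,\dots,k\}$, put
\[
m_J:=\E\Big[\prod_{i\in J}N(I_i)\Big],\qquad m'_J:=m_{J\cap S_1}\,m_{J\cap S_2},
\]
with $m_\emptyset=1$. By \eqref{eq:rhoT}, the integral to be bounded is the joint cumulant
\[
\sum_\Pi(-1)^{|\Pi|-1}(|\Pi|-1)!\prod_{J\in\Pi}m_J.
\]
The same sum with $m'$ in place of $m$ is the joint cumulant of a vector made of two independent blocks, so it vanishes. H\"older's inequality, Lemma \ref{lem:moments} and Theorem \ref{th:main} give
\[
m_J,\,m'_J\le(C\sqrt k)^{|J|},\qquad|m_J-m'_J|\le(C\sqrt k)^{|J|}(1+d)^{-\gamma/2}.
\]
Replacing $m_J$ by $m'_J$ one block at a time, we bound the cumulant in absolute value by
\[
(C\sqrt k)^k(1+d)^{-\gamma/2}\sum_\Pi|\Pi|!\,.
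\]
The last sum counts ordered partitions. These inject into the maps from $\{1,\dots,k\}$ to itself, so the sum is at most $k^k\le e^kk!$. \qed

\section{Behavior at large times: proof of Lemma \ref{lem:large}}\label{sec:large}

Let $X:=\cos(\alpha_\lambda/2)$ and $Y:=\sin(\alpha_\lambda/2)$. By \eqref{eq:sse1} and It\^o's formula,
\[
\dd Y=\tfrac\lambda2fX\,\dd t+Y\big(X\,\dd B-\tfrac12Y^2\,\dd t\big).
\]
We read this as a linear equation for $Y$ with random coefficients. Since $X^2+Y^2=1$, the homogeneous equation is solved by
\[
\cE(s,t):=\exp\Big(\int_s^tX\,\dd B-\frac{t-s}2\Big),\qquad t\ge s.
\]
Variation of constants gives
\[
Y(t)=Y(s)\,\cE(s,t)+\frac\lambda2\int_s^tf(u)X(u)\,\cE(u,t)\,\dd u.
\]
Using $|X|,|Y|\le1$ and $\min(1,a+a')\le\sqrt a+a'$ for $a,a'\ge0$, we deduce
\[
Y(t)^2\le|Y(t)|\le\cE(s,t)^{1/2}+\frac\lambda2\int_s^tf(u)\,\cE(u,t)\,\dd u.
\]
As $|X|\le1$, comparison with the exponential martingale gives $\E[\cE(s,t)^p]\le e^{(p^2-p)(t-s)/2}$. We use this with $p=1/2$ and $p=1$, and choose $s=t/(1+2\beta)$:
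\[
\E[Y(t)^2]\le e^{-(t-s)/8}+\tfrac\lambda2e^{-\beta s/4}=\big(1+\tfrac\lambda2\big)e^{-\kappa t}.
\]
Finally, $\alpha_\lambda(\infty)-\alpha_\lambda(T)=\lambda e^{-\beta T/4}+2\int_T^\infty Y\,\dd B$. By It\^o's isometry, its second moment is
\[
\lambda^2e^{-\beta T/2}+4\int_T^\infty\E[Y(t)^2]\,\dd t\le\Big(\lambda^2+\frac{4+2\lambda}\kappa\Big)e^{-\kappa T}.
\]
This proves the lemma. \qed

\section{Independence of the two half-lines: proof of Lemma \ref{lem:split}}\label{sec:split}

\subsection*{Splitting the noise}
For $0\le j\le n$ let $t_j:=jT/n$, and for $j<n$ let $\Delta_j:=[t_j,t_{j+1})$ and $\delta_j:=F(t_{j+1})-F(t_j)$. Consider the functions
\[
u_{j,\omega}(t):=\sqrt{f(t)/\delta_j}\;e^{-i\omega F(t)}\,\mathbf 1_{\Delta_j}(t),\qquad\omega\in\frac{2\pi}{\delta_j}\Big(\Z+\frac12\Big).
\]
For fixed $j$, the change of variable $s=F(t)$ turns them into a Fourier basis of an interval of length $\delta_j$. Together they therefore form an orthonormal basis of $L^2([0,T])$. The Wiener integrals $\xi_{j,\omega}:=\int_0^Tu_{j,\omega}\,\dd Z$ are jointly Gaussian and centered. Any two distinct ones satisfy $\E[\xi\,\overline{\xi'}]=\E[\xi\,\xi']=0$, so the whole family is independent. It follows that the completed $\sigma$-fields
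\[
\cG_-:=\sigma(\xi_{j,\omega}:0\le j<n,\ \omega<0),\qquad\cG_+:=\sigma(\xi_{j,\omega}:0\le j<n,\ \omega>0)
\]
are independent.

\subsection*{Discarding the frequencies of the wrong sign}
Fix $x$ with $|x|\ge n^2/f(T)$. Expand $g:=e^{-ixF}$ on $[0,T]$ as $g=\sum c_{j,\omega}u_{j,\omega}$, and keep the terms whose frequency has the sign of $x$:
\[
h:=\sum_j\sum_{\omega x>0}c_{j,\omega}\,u_{j,\omega}.
\]
For $\omega x<0$, write
\[
c_{j,\omega}=\delta_j^{-1/2}\int_{\Delta_j}f^{-1/2}\cdot f\,e^{-i(x-\omega)F}\,\dd t.
\]
The first factor in the integrand is positive and increasing. The second has a primitive of constant modulus $1/(|x|+|\omega|)$. An integration by parts therefore gives
\[
|c_{j,\omega}|^2\le\frac4{f(T)\,\delta_j\,(|x|+|\omega|)^2}.
\]
A convex function is at most its average over an interval when evaluated at the midpoint. Hence, for each $j$,
\[
\sum_{\omega x<0}\frac1{(|x|+|\omega|)^2}\le\frac{\delta_j}{2\pi}\int_0^\infty\frac{\dd w}{(|x|+w)^2}=\frac{\delta_j}{2\pi|x|}.
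\]
Parseval's identity on $[0,T]$ and Bessel's inequality on $\Delta_j$ now yield
\begin{equation}\label{eq:parseval}
\int_0^T|g-h|^2\,\dd t\le\frac{2n}{\pi f(T)|x|}\le\frac1n,\qquad\int_{\Delta_j}|h|^2\,\dd t\le\int_{\Delta_j}|g|^2\,\dd t=\frac Tn.
\end{equation}

\subsection*{The discrete scheme}
Define $\psi(0):=0$ and
\[
\psi(t):=\psi(t_j)+\Re\Big(e^{-i\psi(t_j)}\int_{t_j}^th\,\dd Z\Big),\qquad t\in[t_j,t_{j+1}],
\]
and set $\psi_x:=\psi(T)$. This variable is a function of the $n$ integrals
\[
\int_{\Delta_j}h\,\dd Z=\sum_{\omega x>0}c_{j,\omega}\,\xi_{j,\omega},
\]
so it has the required measurability.

Since $h$ is deterministic, $\psi$ is also a continuous square-integrable martingale in the filtration of $W$. By \eqref{eq:phi}, the same holds for $D:=\phi_x-\psi$, and for $t\in\Delta_j$,
\[
\frac{\dd\langle D\rangle_t}{\dd t}=\big|e^{-i\phi_x(t)}g(t)-e^{-i\psi(t_j)}h(t)\big|^2\le\big(|D(t)|+\eta(t)\big)^2\le2D(t)^2+2\eta(t)^2,
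\]
where $\eta(t):=|\psi(t)-\psi(t_j)|+|g(t)-h(t)|$. Here we used that $|g|=1$ and that $\theta\mapsto e^{-i\theta}$ is $1$-Lipschitz. It\^o's isometry and \eqref{eq:parseval} give $\E|\psi(t)-\psi(t_j)|^2\le T/n$, and therefore
\[
\int_0^T\E[\eta(t)^2]\,\dd t\le\frac{2(T^2+1)}n.
\]

To conclude, let $v(y):=\sqrt{y^2+\eps^2}$ with $\eps:=n^{-1/2}$. Then $|v'|\le1$, and $v''(y)=\eps^2(y^2+\eps^2)^{-3/2}$ satisfies $y^2v''(y)\le\eps$ and $v''(y)\le1/\eps$. By It\^o's formula,
\begin{align*}
\E|D(T)|\le\E[v(D(T))]&\le\eps+\E\int_0^Tv''(D)\,(D^2+\eta^2)\,\dd t\\
&\le(1+T)\,\eps+\frac{2(T^2+1)}{n\eps}\le\frac{3(1+T)^2}{\sqrt n}.
\end{align*}
This proves the lemma. \qed

\begin{Rem}
An $L^2$ estimate by Gronwall's lemma would cost a factor exponential in $T$, which would force $T\le c\ln r$. Working in $L^1$ lets us take $T$ of order $\beta^{-1}\ln r$ for small $\beta$. This is why $\gamma$ does not vanish as $\beta\to0$.
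\end{Rem}

\section{Overcrowding: proof of Lemma \ref{lem:moments}}\label{sec:over}

Set $b:=\min(1,\beta/72)$, $A:=\beta/b$ and $p_n(\lambda):=\P(N([0,\lambda])\ge n)$. We claim that
\begin{equation}\label{eq:over}
p_n(\lambda)\le(A\lambda/n)^{bn^2}\qquad\text{for all }\lambda>0\text{ and }n\ge1.
\end{equation}

We first estimate the time $\tau$ at which $\alpha_\lambda$ hits $2\pi$. For $q>0$, let $\eps:=\beta\lambda/(4q)$ and $V:=(\alpha_\lambda+\eps)^q$. We have $\alpha_\lambda\ge0$, $\lambda f\le q\eps$ and $|2\sin(\alpha_\lambda/2)|\le\alpha_\lambda$. So, by \eqref{eq:sse1}, the drift of $V$ is at most $(q^2+q^2/2)V$. Thus $e^{-2q^2t}V(t)$ is a non-negative supermartingale, and optional stopping gives
\begin{equation}\label{eq:laplace}
\E\big[e^{-2q^2\tau};\,\tau<\infty\big]\le\Big(\frac\eps{2\pi}\Big)^q=\Big(\frac{\beta\lambda}{8\pi q}\Big)^q.
\end{equation}

We now prove \eqref{eq:over} by induction on $n$. Markov's inequality gives $p_1(\lambda)\le\min(1,\lambda/(2\pi))\le(A\lambda)^b$. Suppose that \eqref{eq:over} holds for some $n\ge1$ and all $\lambda>0$. The event $\{\alpha_\lambda(\infty)\ge2\pi(n+1)\}$ forces $\tau<\infty$. After time $\tau$, the process $\alpha_\lambda-2\pi$ solves \eqref{eq:sse1} with parameter $\lambda e^{-\beta\tau/4}$ and with $-B$ in place of $B$. By the strong Markov property,
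\[
p_{n+1}(\lambda)=\E\big[p_n(\lambda e^{-\beta\tau/4});\,\tau<\infty\big]\le(A\lambda/n)^{bn^2}\,\E\big[e^{-\beta bn^2\tau/4};\,\tau<\infty\big].
\]
Take $q:=b(2n+1)$. Then $2q^2\le18b^2n^2\le\beta bn^2/4$, so \eqref{eq:laplace} applies to the last expectation. Since $(1+1/n)^{bn^2}\le e^q$ and $bn^2+q=b(n+1)^2$, we obtain
\[
p_{n+1}(\lambda)\le\Big(\frac{A\lambda}{n+1}\Big)^{bn^2}\Big(\frac{eA\lambda}{8\pi(2n+1)}\Big)^q\le\Big(\frac{A\lambda}{n+1}\Big)^{b(n+1)^2}.
\]
This proves \eqref{eq:over}.

Let $G_\lambda:=\max\big(N([0,\lambda])-eA\lambda,\,0\big)$. For $y\ge0$, apply \eqref{eq:over} to the smallest integer $n>eA\lambda+y$. It gives $\P(G_\lambda>y)\le e^{-by^2}$. Hence $\E[G_\lambda^{2k}]\le k!/b^k$ and $\E[e^{4G_\lambda}]\le C$, uniformly in $\lambda$. Both bounds of the lemma follow from $N([0,\lambda])\le eA\lambda+G_\lambda$, with $\lambda=\lambda_0$ and $\lambda=L$. \qed

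\end{document}
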